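\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L}
\newcommand{\M}{\mathrm M}
\newcommand{\BM}{\mathbb M}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
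\newcommand{\val}{\operatorname{val}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{Orthogonal spin local models in residue characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spin local model of the split group $\GO_{2n}$ is topologically flat at every parahoric level in every residue characteristic $p$, including $p=2$. The same holds for the naive local model of a ramified form, tame or wild. For the split group and $p=2$ we determine exactly when the spin local model is flat; at Iwahori level this happens if and only if $n\le 5$. Over a $p$-adic field, replacing the spin condition by a spin structure gives a flat and normal moduli scheme for all $p$ and all levels.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

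\section{Introduction}
\subsection{}
The singularities of a PEL moduli space with parahoric level are governed by a moduli space of subbundles in a chain of lattices, the naive local model of Rapoport and Zink \cite{RZ}. For even orthogonal groups this scheme is usually not flat, and Pappas and Rapoport \cite{PR09} introduced the spin condition to correct it; see the survey \cite{PRS}. They assume that the residue characteristic is odd. This paper treats the remaining prime.

Let $F$ be a complete discretely valued field with valuation ring $\CO$, uniformizer $\pi$ and residue field $k$ of characteristic $p>0$. We consider two quadratic spaces $(V,q)$ of dimension $2n$. The \emph{split} space is a sum of $n$ hyperbolic planes. A \emph{ramified} space is a sum of $n-1$ hyperbolic planes and the norm form of a separable totally ramified quadratic extension $F'/F$. If $k$ is perfect, every non-degenerate space of dimension $2n$ becomes similar to one of these over the completed maximal unramified extension.

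Parahoric levels are indexed by non-empty subsets $I$ of $[0,n]$ in the split case and of $[0,n-1]$ in the ramified case. Each $I$ gives a naive local model $\M_I^\naive$ and, in the split case, two spin local models $\M_I^\pm$. We require the subbundles to be isotropic for the quadratic form, and not only for its polar form. For odd $p$ this changes nothing.

\begin{conj}[{Pappas--Rapoport \cite[Conjecture 8.1]{PR09}, stated for odd $p$}]\label{conj}
The scheme $\M_I^\pm$ is flat over $\CO$.
\end{conj}

For odd $p$, topological flatness was proved by Smithling \cite{Sm} at Iwahori level and by Yang \cite{Y1} at all levels. Yang \cite{Y2} then proved the conjecture. Yang, Zachos and Zhao \cite{YZZ} proved its analogue for ramified spaces, and showed that there the naive model is topologically flat, again for odd $p$. Louren\c{c}o, Richarz, Viehmann and Wedhorn \cite{LRVW} prove topological flatness of Tannakian moduli problems inside the affine Grassmannians of groups with simply connected derived group. They allow $p=2$, but leave the scheme structure aside.

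\subsection{Main results}
As in \cite{Y1}, we assume $n\ge4$ in the theorems. The first one removes the hypotheses on $p$ and on $V$ from the main theorem of \cite{Y1}.

\begin{thm}\label{thmA}
Let $p$ and $I$ be arbitrary. If $V$ is split, then $\M_I^\pm$ is topologically flat, that is, its generic fiber is dense. If $V$ is ramified, then $\M_I^\naive$ is topologically flat.
\end{thm}

The second decides Conjecture \ref{conj} for $p=2$ in every case.

\begin{thm}\label{thmB}
Let $V$ be split and $p=2$. Then $\M_I^\pm$ is flat if and only if, possibly after replacing $I$ by $n-I$, one of the following holds:
\begin{enumerate}
\item[(a)] $I=\{0\}$, or $1\in I\subset\{0,1,2\}$;
\item[(b)] $n=4$, and either $1\in I$, or the sign is $-$ and $\{0,4\}\subset I$;
\item[(c)] $n=5$, $\{1,2\}\subset I$, and $4\in I$ if $3\in I$.
\end{enumerate}
In these cases the special fiber is reduced.
\end{thm}

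Thus for $p=2$ the Iwahori model is flat exactly when $n\le5$, and a maximal parahoric model is flat exactly when the level is hyperspecial. For $n\ge5$ no condition imposed on one lattice at a time can repair $\M^\pm_{\{0,n\}}$, since $\M^\pm_{\{0\}}$ and $\M^\pm_{\{n\}}$ are already smooth.

To obtain a flat moduli problem we add a datum. The spin condition asks that the Pl\"ucker line of each subbundle lie in the image of a certain lattice. A \emph{spin structure} is a choice of lifts of these lines to smaller lattices, subject to a quadratic condition (Definition \ref{defstr}). Let $\widetilde\M_I^\pm$ be the functor of points of $\M_I^\pm$ with a spin structure, and let $\nu\colon\widetilde\M_I^\pm\to\M_I^\pm$ be the forgetful map.

\begin{thm}\label{thmC}
Let $F$ be a finite extension of $\mathbb Q_p$ and let $V$ be split.
\begin{enumerate}
\item For all $p$ and $I$, the functor $\widetilde\M_I^\pm$ is represented by a flat, normal, projective $\CO$-scheme with reduced special fiber. The map $\nu$ is a finite universal homeomorphism and an isomorphism on generic fibers.
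\item Let $p=2$. Put $d=\min_{i\in I}\min(i,n-i)$ and $e=\max(0,\lfloor (d-1)/2\rfloor)$. The fiber of $\nu$ over the worst point \eqref{tau} is the spectrum of the truncated divided power algebra
\[
\Gamma_e=\bigoplus_{j=0}^e k\gamma_j,\qquad \gamma_j\gamma_l=\tbinom{j+l}{j}\gamma_{j+l},\qquad \gamma_j=0\text{ for }j>e,
\]
and every geometric fiber in characteristic $2$ embeds in this one.
\end{enumerate}
\end{thm}

\begin{remark}
(1) The scheme $\widetilde\M_I^\pm$ is the Pappas--Zhu model \cite{PZ} of a central cover of $\GO_{2n}^\circ$ with derived group $\Spin_{2n}$. For odd $p$, the map $\nu$ is an isomorphism by \cite{Y2}.

(2) Let $p=2$. If $d\le2$, for instance at Iwahori level, then $\nu$ is a closed immersion. The existence of a spin structure is then a closed condition which cuts out the flat closure. If $d\ge3$ the flat closure is not normal, so an extra datum is unavoidable. That local models can fail to be normal when $p$ divides the order of $\pi_1(G_{\mathrm{der}})$ was discovered by Haines, Louren\c{c}o and Richarz \cite{HLR}.

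(3) For wildly ramified spaces we prove only topological flatness.
\end{remark}

\subsection{}
For Theorem \ref{thmA}, the description of the building by norms lets us move each point of the special fiber to a coordinate point. These points do not depend on $p$, so the combinatorial results of \cite{Y1} and \cite{KR} apply.

The failure of flatness in Theorem \ref{thmB} comes from two identities on the flat closure. One holds in a Clifford algebra, and the other is half of a trace identity. We give explicit points over an Artin ring which violate them. The flat cases follow from a few chart computations, glued by G\"ortz's Frobenius splitting method \cite{Go} in the affine flag variety of the spin group.

Theorem \ref{thmC}(1) uses the compatible splitting of partial diagonals, an idea of Ramanathan \cite{Ra}; see also \cite[\S\S1.5, 3.5]{BK}. For part (2) we find which loops in the kernel $\mu_2$ of $\Spin\to\SO$ keep a given point inside the special fiber.

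\subsection{Organization}
The models are defined in \S\ref{secdef}. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in \S\ref{sectop}, \S\ref{secflat} and \S\ref{secstr}.

\subsection{Notation}
We write $[a,b]=\{a,\dots,b\}$, $\val$ for the normalized valuation, and $\psi$ for the polar form of $q$. A Lagrangian is a totally isotropic subspace of half the dimension. For an $\CO$-scheme $\M$, we denote by $\M^\fl$ the closure of the generic fiber, by $\M_k$ the special fiber, and by $\M_\red$ the \emph{reduced special fiber}.

Our assertions can be checked after an extension of $\CO$ with the same uniformizer. We therefore take $k$ algebraically closed whenever we study special fibers, and we put $K=k((t))$.

\section{Naive and spin local models}\label{secdef}
\subsection{The moduli functors}
Write $V=F^{2m}$ with $m=n$, or $V=F^{2m}\perp F'$ with $m=n-1$. On $F^{2m}$ we have $q=\sum_{a\le m}x_ax_{\bar a}$, where $\bar a=2m+1-a$. For $y\in\BR^m$ define a norm by
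\[
\alpha_y\Big(\sum x_ae_a+x'\Big)=\min_{a\le m}\big\{\val x_a+y_a,\ \val x_{\bar a}-y_a,\ \tfrac12\val q(x')\big\},
\]
where $x'\in F'$ is absent in the split case. A norm $\alpha$ is \emph{minorant} if $2\alpha(x)\le\val q(x)$ and $\alpha(x)+\alpha(x')\le\val\psi(x,x')$ for all $x,x'\in V$. By \cite[Th\'eor\`eme 2.12]{BT}, for every $p$ the building of $\SO(V)$ is the set of maximal minorant norms, and the $\alpha_y$ form an apartment.

Given $I\subset[0,m]$, choose $y$ with $\frac12\ge y_1\ge\dots\ge y_m\ge0$ such that $I$ is the set of values of $\#\{a\mid y_a>s\}$ for $0\le s<\frac12$. Every facet is conjugate under $\GO(V)(F)$ to the facet of such a $y$. The balls $\Lambda^r=\{\alpha_y\ge r\}$ form a periodic lattice chain.

\begin{defn}
An $R$-point of $\M_I^\naive$ is a family $(\CF_\Lambda)$, indexed by the lattices of this chain, such that:
\begin{itemize}
\item[LM1.] $\CF_\Lambda\subset\Lambda\otimes R$ is locally a direct summand of rank $n$;
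\item[LM2.] $\pi^{-\lceil 2r\rceil}q$ vanishes on $\CF_{\Lambda^r}$, and $\pi^{-\lceil r+s\rceil}\psi$ vanishes on $\CF_{\Lambda^r}\times\CF_{\Lambda^s}$;
\item[LM3.] the family is compatible with inclusions and with multiplication by $\pi$.
\end{itemize}
\end{defn}

For the rest of this section $V$ is split. For $E\subset[1,2n]$ of size $n$, let $E^\perp$ be the complement of $\bar E$. If $E=E^\perp$, its \emph{sign} is $(-1)^{\#(E\cap[n+1,2n])}$. Let $\OGr^\pm$ be the family of Lagrangians containing the coordinate Lagrangians of sign $\pm$.

Over $\mathbb Q$, the Pl\"ucker lines of $\OGr^\pm$ span an eigenspace of the Hodge star operator on $\wedge^n\mathbb Q^{2n}$. By \cite[\S7]{PR09}, its intersection with $\wedge^n\BZ^{2n}$ has a basis consisting of
\begin{equation}\label{basis}
e_E\quad(E=E^\perp\text{ of sign }\pm),\qquad e_E+c_Ee_{E^\perp}\quad(\text{one for each pair }E\ne E^\perp),
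\end{equation}
with $c_E\in\{1,-1\}$. Let $W_\pm\subset\wedge^nV$ be the $F$-span of these vectors. It is stable under $\GO^\circ(V)$, and it is the usual eigenspace if $\operatorname{char}F\ne2$.

\begin{defn}
The spin local model $\M_I^\pm\subset\M_I^\naive$ is defined by:
\begin{itemize}
\item[LM4.] $\wedge^n\CF_\Lambda\subset(\wedge^n\Lambda\cap W_\pm)\otimes R$ for all $\Lambda$.
\end{itemize}
\end{defn}

Its generic fiber is $\OGr^\pm$. For a singleton we write $\M_i^\pm$.

\subsection{Coordinates}
Let $\Lambda_j=\pair{\pi^{-1}e_1,\dots,\pi^{-1}e_j,e_{j+1},\dots,e_{2n}}$ for $0\le j\le 2n$, and $\Lambda_{j+2n}=\pi^{-1}\Lambda_j$. The chain consists of the $\Lambda_j$ with $j\in2n\BZ\pm I$. We call the displayed basis $\eps_1,\dots,\eps_{2n}$ for every $j$. Then $\CF_{-i}=\CF_i^\perp$ for the standard form on $R^{2n}$, and the star operator shows that LM4 for $\Lambda_i$ and for $\Lambda_{-i}$ are equivalent.

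Write $q=q_{\le i}+q_{>i}$ with $q_{\le i}=\sum_{a\le i}x_ax_{\bar a}$. If $R$ is a $k$-algebra, a point of $\M_I^\naive(R)$ is a family $(\CF_i)_{i\in I}$ of rank $n$ subbundles of $R^{2n}$ such that:
\begin{itemize}
\item[N1.] $q_{\le i}$ vanishes on $\CF_i$, and $q_{>i}$ vanishes on $\CF_i^\perp$;
\item[N2.] for $i<j$ in $I$, setting the coordinates $i+1,\dots,j$ to zero maps $\CF_i$ into $\CF_j$.
\end{itemize}
Put $A_i=\{1,\dots,i,\bar1,\dots,\bar i\}$, and let $p_E$ denote the Pl\"ucker coordinates.

\begin{lemma}\label{lemspin}
Let $(\CF_i)$ be as above, and let $i\in I$.
\begin{enumerate}
\item LM4 implies $p_E(\CF_i)=0$ for all $E=E^\perp$ of the opposite sign. For $i=0,n$, it says that $\CF_i\in\OGr^\pm$.
\item Suppose that the projection of $\CF_i$ to $R^{A_i}$ lies in a submodule with fewer than $i$ generators. Then $\CF_i$ satisfies LM4 for both signs.
\end{enumerate}
\end{lemma}
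\begin{proof}
Part (1) follows from \eqref{basis}. In $\wedge^n\Lambda_i$, the vector $e_E+c_Ee_{E^\perp}$ is a multiple of $\eps_E+c_E\pi^{\,i-\#(E\cap A_i)}\eps_{E^\perp}$. So the module in LM4 contains all $\eps_E$ with $\#(E\cap A_i)<i$. Under the hypothesis of (2), all other Pl\"ucker coordinates vanish.
\end{proof}

This computation also shows that $\M^\pm_{I,k}$ depends only on $k$, and not on $F$. We shall use two symmetries:
\begin{equation}\label{sym}
\M_I^\pm\simeq\M_{n-I}^{\pm(-1)^n},\qquad \M_I^+\simeq\M_I^-\ \text{ if }0\notin I.
\end{equation}
The first comes from the similitude $e_a\mapsto e_{n+a}\mapsto\pi^{-1}e_a$. The second comes from the reflection $e_1\leftrightarrow\pi e_{\bar1}$, which exchanges $\eps_1$ and $\eps_{\bar1}$.

\section{Topological flatness}\label{sectop}
\subsection{Proof of Theorem \ref{thmA}}
Let $\M$ be $\M_I^\pm$ in the split case and $\M_I^\naive$ in the ramified case. We first identify $\M_k$ with the special fiber of a model of the same kind over $k[[t]]$. In the split case this was noted above.

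In the ramified case, take a uniformizer $\varpi$ of $F'$ with minimal polynomial $T^2-aT+\pi$, changing $\pi$ if necessary. Use the bases $(1,\varpi)$ of $\CO_{F'}$ and $(1,\varpi/\pi)$ of $\varpi^{-1}\CO_{F'}$. The reductions of the forms in LM2 then depend only on $a/\pi \bmod\pi$. So we may use the separable extension $K'/K$ defined by $T^2-a'T+t$, where $0\ne a'\in tk[[t]]$ and $a'/t\equiv a/\pi$.

Write $\lambda^r$ and $\lambda_j$ for the lattices over $k[[t]]$. Let $B\subset P$ be the Iwahori and parahoric subgroups of $\GO^\circ(K)$ attached to the base alcove and to $y$, and let $W_I$ be the Weyl group of $P$. Then $P$ acts on $\M_k$. A point of $\M(k)$ is a chain of lattices $L^r$ with $t\lambda^r\subset L^r\subset\lambda^r$. Call it a \emph{coordinate point} if each $L^r$ is a direct sum of lattices in the lines $Ke_a$ and, in the ramified case, of the lattice $\varpi(\lambda^r\cap K')$.

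\begin{lemma}\label{lemcoord}
Every $B$-orbit in $\M(k)$ contains a coordinate point.
\end{lemma}
\begin{proof}
The $L^r$ are the balls of a norm $\beta$, and LM2 shows that $\beta+\frac12$ is minorant. Define the volume of a norm as the integral over $r\in[0,1]$ of the length of its $r$-ball relative to a fixed lattice. The volume is strictly increasing in the norm. It is invariant under $\SO(K)$ and constant on the standard apartment, hence constant on the building.

Since $\lambda^r/L^r$ has length $n$, the norms $\beta+\frac12$ and $\alpha_y$ have the same volume. So $\beta+\frac12$ equals any maximal minorant norm which dominates it, and it lies in the building. An element of $B$ moves it into the standard apartment, and the resulting point is a coordinate point.
\end{proof}

Consider the coordinate Lagrangians of $K^{2m}$; in the split case take only those of the given sign. Attach to each the similitude $t^\mu$ which is $1$ on it, $t$ on the complementary coordinate Lagrangian, and $\varpi$ on $K'$. The point $x_\mu=t^\mu\lambda^\bullet$ lies in $\M^\fl$. Indeed, it is the reduction of the same coordinate Lagrangian over $F$, to which we add an isotropic line of $F'\otimes_FF'$ in the ramified case. Let $\Adm$ be the set of elements of the Iwahori--Weyl group which lie below some $t^\mu$ in the Bruhat order.

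\begin{lemma}\label{lemadm}
Every coordinate point is $w\lambda^\bullet$ for some $w\in W_I\,\Adm\,W_I$. Each $t^\mu$ has length $n(n-1)/2$.
\end{lemma}
\begin{proof}
In the split case the length is standard. For coordinate subspaces, conditions N1, N2 and LM4 concern only the index sets and do not depend on $p$. So we may assume that $p$ is odd. Then \cite[\S4.2]{Y1} shows that $\M(k)$ is the union of the orbits $Pw\lambda^\bullet$ with $w\in\Adm$. The coordinate points of such an orbit are fixed by the diagonal torus, so they lie in $W_Iw\lambda^\bullet$.

In the ramified case, the walls of the apartment are given by $y_a\pm y_b\in\BZ$ and $2y_a\in\BZ$. The Iwahori--Weyl group acts by signed permutations and by translations in $\BZ^m+\BZ(\frac12,\dots,\frac12)$. These data are the same as for $\mathrm{GSp}_{2m}$, and the $t^\mu$ correspond to its minuscule translations, of length $m(m+1)/2$. The hyperbolic part of a coordinate point is a coordinate point of the local model of $\mathrm{GSp}_{2m}$ of level $I$. So the claim is the equality of the permissible and admissible sets for $\mathrm{GSp}_{2m}$ at parahoric level \cite[Theorem 4.5 and \S10]{KR}.
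\end{proof}

By the two lemmas, $\M_k$ is the union of the closures of the orbits $Px_\mu$. Each $Px_\mu$ is a union of orbits $Bx_{\mu'}$, so as sets
\begin{equation}\label{union}
\M_k=\bigcup_\mu\overline{Bx_\mu},\qquad \dim Bx_\mu\le n(n-1)/2.
\end{equation}
The special fiber of $\M^\fl$ has pure dimension $n(n-1)/2$. It is therefore a union of some of the $\overline{Bx_\mu}$, and so it is $B$-stable. It contains every $x_\mu$, hence all of $\M_k$. This proves Theorem \ref{thmA}.\qed

\subsection{The affine flag variety of the spin group}\label{subsecflag}
From now on $V$ is split. Fix one of the cocharacters $\mu$ above, and let $\widetilde G=\Spin\rtimes\mathbb G_m$, where $\mathbb G_m$ acts by conjugation through $\mu$. This is a central cover of $\GO^\circ$ to which $\mu$ lifts. We use $B$ also for its Iwahori subgroup.

Let $\Fl_I$ be the orbit of $t^\mu$ under the loop group $L\Spin$ in the affine flag variety of $\widetilde G$ of level $I$. It is a partial affine flag variety of $\Spin$, and the projections $\pr_i\colon \Fl_I\to\Fl_i$ embed it in $\prod_{i\in I}\Fl_i$. In every characteristic its Schubert varieties are normal and compatibly Frobenius split \cite{Fa}, \cite[\S\S8--9]{PR08}. Let $\CA_I\subset\Fl_I$ be the reduced union of the Schubert varieties indexed by $\Adm$.

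A $k$-point of $\Fl_I$ is determined by its lattice chain $L_\bullet$, because stabilizers in $\Spin(K)$ of points of the building are parahoric. By \eqref{union} we obtain a bijective morphism
\[
\nu\colon\CA_I\to\M^\pm_{I,k}.
\]
Every non-empty closed $B$-stable subset of either side contains the unique $B$-fixed point $\tau$, the \emph{worst point}. It is given by
\begin{equation}\label{tau}
L_i=\lambda_{i-n},\qquad\CF_i=\pair{\eps_{i+1},\dots,\eps_{i+n}}\qquad(0<i<n).
\end{equation}
For $i=0,n$ the same formula holds if it gives the correct sign; otherwise one replaces $\eps_{i+n}$ by $\eps_{\overline{i+n}}$.

\begin{lemma}\label{lemflag}
\begin{enumerate}
\item $\CA_I=\bigcap_{i\in I}\pr_i^{-1}(\CA_i)$ as schemes.
\item Let $c\in I\cap\{0,n\}$. Every $x\in\M^\pm_{I,k}(R)$ comes from a unique $\tilde x\in\Fl_I(R)$ with $\pr_c(\tilde x)\in\CA_c(R)$. Moreover, $x$ lies in $\M^\pm_{I,\red}$ if and only if $\tilde x$ lies in $\CA_I$.
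\end{enumerate}
\end{lemma}
\begin{proof}
(1) The intersection is reduced, by compatible splitting. The lattice chain of any of its $k$-points lies in $\M_I^\pm$, so that point lies in $\CA_I$.

(2) Say $c=0$. The minuscule Schubert variety $\CA_0$ is $\OGr^\pm=\M^\pm_{0,k}$. The fiber of $\pr_0$ over $L_0$ is the scheme of isotropic flags $(L_i/L_0)_{i\in I}$ in $t^{-1}L_0/L_0$, or one of its two components if $n\in I$. By N1, the point $x$ defines such a flag. It lies in the correct component because $\nu$ is surjective. Thus $\M^\pm_{I,k}$ is a closed subscheme of $\Fl_I$ with the same points as $\CA_I$.
\end{proof}

\section{Flatness in residue characteristic two}\label{secflat}
In this section $p=2$.

\subsection{Inflation}
For $c\in[1,n+1]$, regard $F^{2n}$ as the orthogonal complement of $\pair{e_c,e_{\bar c}}$ in $F^{2n+2}$. Then $\Lambda_i\cap F^{2n}=\Lambda_{i'}$, where $i'=i$ for $i<c$ and $i'=i-1$ otherwise. Adding the line $\pair{\eps_c}$ to all subbundles defines a morphism $\iota\colon\M^\pm_{I'}\to\M_I^\pm$. Adding $\pair{\eps_{\bar c}}$ instead defines $\iota\colon\M^\pm_{I'}\to\M_I^\mp$. By \eqref{basis}, $\iota$ is an isomorphism onto the locus where all $\CF_\Lambda$ contain the line. We call $\iota(x)$ an \emph{inflation} of $x$.

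\begin{lemma}\label{leminfl}
Let $n\ge4$. If $\iota(x)$ lies in the flat closure, or in the reduced special fiber, then so does $x$.
\end{lemma}
\begin{proof}
Say the line is $\pair{\eps_c}$. Intersect each $\CF_\Lambda$ with $\{x_c=0\}$ and project to $(\Lambda\cap F^{2n})\otimes R$. This defines a retraction of $\iota$ on an open subscheme of the ambient product of Grassmannians. On generic fibers it sends Lagrangians to Lagrangians, of constant sign by irreducibility. It therefore preserves flat closures and their reduced special fibers. The latter are those of the spin models, by Theorem \ref{thmA}.
\end{proof}

\subsection{The flat cases}
By Theorem \ref{thmA}, a spin model with reduced special fiber is flat. The non-reduced locus is closed and $B$-stable, so reducedness can be checked at $\tau$.

\begin{prop}\label{propsmall}
The special fiber is reduced in case \textup{(a)} of Theorem \ref{thmB}, and for $\M^-_{\{0,2,4\}}$ when $n=4$. Moreover, $\M^\pm_{I\cup\{0\}}\simeq\M_I^\pm$ whenever $1\in I$.
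\end{prop}
\begin{proof}
The model $\M_0^\pm=\OGr^\pm$ is smooth.

\emph{Step 1: reduction to $n=2i$.} Let $I$ be $\{1\}$ or $\{1,2\}$, let $i=\max I$, and suppose $n>2i$. Put $c=i+1$, and let $\Lambda'$ be the orthogonal complement of $\pair{e_c,e_{\bar c}}$ in $\Lambda_{-i}$. The vector group $\Lambda'$ acts on $\M_I^\pm$: an element $v$ fixes $e_{\bar c}$, sends $e_c$ to $e_c+v-q(v)e_{\bar c}$, and sends $v'\perp\pair{e_c,e_{\bar c}}$ to $v'-\psi(v,v')e_{\bar c}$.

Near $\tau$, the isotropic bundle $\CF_{-i}$ contains a vector with $c$-th coordinate $1$. This vector has the form $\eps_c+v-q(v)\eps_{\bar c}$. After acting by $-v$, all subbundles contain $\eps_c$, so the point is an inflation. Hence the inclusion of a neighborhood of $\tau$ in $\M^\pm_{I,k}$ factors through the product of an affine space and a neighborhood of $\tau$ for $n-1$. By induction we may assume $n=2i$.

\emph{Step 2: $I=\{1\}$.} For $n=2$, the bundle $\CF_1$ is the graph of a $2\times2$ matrix. The conditions say that two of its entries vanish and that the other two have product zero. So the special fiber is reduced, and $\M_1^\pm$ is flat for all $n\geq4$.

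The map $\M^\pm_{\{0,1\},k}\to\M^\pm_{1,k}$ is unramified, since $L_0/L_{-1}$ is an isotropic line in the non-degenerate plane $L_1/L_{-1}$. It is injective, since $\Fl_{\{0,1\}}=\Fl_1$. Hence $\M^\pm_{\{0,1\}}\to\M_1^\pm$ is a closed immersion, and an isomorphism by flatness. The last assertion of the proposition follows by base change.

\emph{Step 3: $n=4$, and $I=\{1,2\}$ or $\{0,2,4\}$.} By \eqref{sym} we may take the sign $-$ in both cases. Choose ordered bases
\[
V_1=\pair{\eps_{\bar2},\eps_{\bar1},\eps_1,\eps_2},\qquad V_2=\pair{\eps_3,\eps_{\bar4},\eps_4,\eps_{\bar3}}.
\]
Near $\tau$, the bundle $\CF_2$ is the graph of a map $X\colon V_2\to V_1$, and $\CF_{-2}$ is the graph of its adjoint $X^*$. Condition N1 reads $q\circ X=q\circ X^*=0$.

In both cases we have a bundle $\CF_0$, by Step 2. It contains $\eps_a+X^*\eps_a$ for $a=1,2$, and its part with $x_1=x_2=0$ lies in $\CF_2$. So $\CF_0$ is determined by $X$ and a Lagrangian $Q\subset V_2$ near $\pair{\eps_3,\eps_{\bar4}}$ with $X(Q)\subset\pair{\eps_{\bar2},\eps_{\bar1}}$.

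If $I=\{0,2,4\}$, then $\CF_4$ is likewise determined by $X$ and a Lagrangian $Q'\subset V_1$ near $\pair{\eps_{\bar2},\eps_1}$ with $X\pair{\eps_3,\eps_4}\subset Q'$. If $I=\{1,2\}$, we apply the previous paragraph to the reflected point given by \eqref{sym}. We get a Lagrangian $Q'\subset V_2$ near $\pair{\eps_3,\eps_4}$ with $X(Q')\subset\pair{\eps_{\bar2},\eps_1}$. The images of the two bundles $\CF_0$ span $\CF_1$.

In both cases, two root subgroups of $\SO(V_1)\times\SO(V_2)$ move $Q$ and $Q'$ to their positions at $\tau$ and fix the other two Lagrangians. Then $X$ is upper triangular with $X_{23}=0$. Arrange its remaining entries as
\[
Z=\begin{pmatrix}X_{11}&X_{12}&X_{22}\\X_{13}&X_{14}&X_{24}\\X_{33}&X_{34}&X_{44}\end{pmatrix}.
\]
The equations $q\circ X=q\circ X^*=0$ give $X_{11}X_{44}=0$ and the vanishing of seven of the $2\times2$ minors of $Z$. The other two minors are $X_{12}X_{24}+X_{14}X_{22}$ and $X_{13}X_{34}+X_{14}X_{33}$. They are the coordinates $p_E$ for $E=\{\bar1,\bar2,3,4\}$ and $\{1,\bar2,3,\bar4\}$, so they vanish by Lemma \ref{lemspin}.

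Thus a neighborhood of $\tau$ is a closed subscheme of $\mathbb A^2\times\Spec A/(g_1g_3h_1h_3)$, where $A=k[g_ah_b\mid a,b\le3]$ is the Segre ring. This scheme is reduced, because $A$ is a direct summand of $k[g,h]$. It has four components, all of dimension $6$. The components of $\CA_I$ have dimension $6$, contain $\tau$, and correspond to the $W_I$-orbits on the eight elements $t^\mu$. There are four orbits in both cases. So the closed subscheme is the whole scheme.
\end{proof}

\begin{lemma}\label{lemends}
\begin{enumerate}
\item For $n=5$, the map $\M^\pm_{\{0,1,2,5\},k}\to\M^\pm_{\{0,5\},k}$ with sign $+$ factors through $\M^+_{\{0,5\},\red}$.
\item For $n=4$, the map $\M^+_{\{0,1,4\},k}\to\M^+_{\{0,4\},k}$ factors through $\M^+_{\{0,4\},\red}$.
\item For $n=4$, the scheme $\M^-_{\{0,4\},k}$ is reduced.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=5$ and take the sign $+$. Near $\tau$, the bundles $\CF_0$ and $\CF_5$ have bases $(g_a)$ and $(f_a)$ of the form
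\[
g_a=\eps_a+\sum_bX_{ab}\eps_{\bar b},\qquad
f_1=\eps_1+\sum_{b\ge2}y_b\eps_b,\qquad
f_a=\eps_{\bar a}+y_a\eps_{\bar1}+\sum_{b\ge2}Y_{ab}\eps_b\quad(a\ge2),
\]
with $X,Y$ alternating. Let $X'=(X_{ab})_{a,b\ge2}$. Condition N2 amounts to $X_{a1}=\sum_{b\ge2}X_{ab}y_b$ and $X'Y=0$. So this chart of $\M^+_{\{0,5\},k}$ is $\mathbb A^4\times\{X'Y=0\}$.

Form the $2\times6$ matrix with columns $(X_{ab},Y_{a'b'})$, where $\{a,b,a',b'\}=[2,5]$. The off-diagonal entries of $X'Y$ are its twelve minors at non-complementary pairs of columns. The diagonal entries say that the three remaining minors all equal
\[
\delta=X_{23}Y_{23}+X_{45}Y_{45},
\]
and that $\sum_{b\geq 3} X_{2b}Y_{2b}=0$. So the locus $\delta=0$ lies in the Segre cone of matrices with rows $c_1Z$ and $c_2Z$. There it is defined by the square-free element $c_1c_2\operatorname{Pf}(Z)$, and hence it is reduced. If some entry of $X'$ or $Y$ is a unit, then four other columns are proportional to its column, so $\delta=0$.

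It follows that $\M^+_{\{0,5\},k}$ is reduced outside the $B$-stable locus $\CF_0=\pair{\eps_1,\dots,\eps_5}$. Inflations by $\eps_{\bar5}$ avoid this locus, so Lemma \ref{leminfl} gives (3). Part (2) follows from (1) in the same way, by inflating with $\eps_2$.

For (1), by $B$-equivariance it suffices to show $\delta=0$ near $\tau$. By N2 we can write $\CF_1=\pair{g_2,\dots,g_5,h}$ and $\CF_2=\pair{g_3,g_4,g_5,h,h'}$. After acting by the group $\mathrm{GL}_3$ of the indices $3,4,5$, we may assume
\[
h=\eps_{\bar5}+h_2\eps_{\bar2}+h_1\eps_{\bar1}+s\eps_1,\qquad
h'=\eps_{\bar4}+h_2'\eps_{\bar2}+h_1'\eps_{\bar1}+s'\eps_1+s''\eps_2 .
\]
Lemma \ref{lemspin}, applied to $p_{\{\bar1,2,3,4,5\}}(\CF_1)$ and $p_{\{1,\bar2,3,4,5\}}(\CF_2)$, gives $h_1=0$ and $sh_2'+s'h_2=0$.

By N2, the vector $g_2-\eps_2$ lies in $\pair{h,h'}$, so $X_{23}=0$. Also $h,h'\in\CF_5$, so
\[
h=f_5+h_2f_2+sf_1,\qquad h'=f_4+h_2'f_2+s'f_1.
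\]
The coordinates $2$ and $\bar1$ of $h$ give $Y_{25}=sy_2$ and $y_5=h_2y_2$. The coordinate $5$ of $h'$ then gives
\[
Y_{45}=h_2'Y_{25}+s'y_5=y_2(sh_2'+s'h_2)=0.
\]
Hence $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, sufficiency]
There remain case (c), and case (b) with $1\in I$. By Proposition \ref{propsmall} and \eqref{sym}, we may assume that the sign is $+$ and that $0,n\in I$. Put $I_1=I\cap[0,2]$ and $I_2=I\cap[3,n]$. The special fibers of levels $I_1$ and $I_2$ are reduced, by case (a).

Let $x\in\M^+_{I,k}(R)$, and let $\tilde x$ be its lift from Lemma \ref{lemflag}(2) with $c=0$. By that lemma, the image of $\tilde x$ in $\Fl_{I_1}$ lies in $\CA_{I_1}$. By Lemma \ref{lemends}, its image in $\Fl_{\{0,n\}}$ lies in $\CA_{\{0,n\}}$. In particular $\pr_n(\tilde x)\in\CA_n(R)$. So the image of $\tilde x$ in $\Fl_{I_2}$ is the lift with $c=n$, and it lies in $\CA_{I_2}$.

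Lemma \ref{lemflag}(1) now gives $\tilde x\in\CA_I(R)$. Thus every point of $\M^+_{I,k}$ lies in $\M^+_{I,\red}$.
\end{proof}

\subsection{The non-flat cases}
We first record two identities on flat closures.

\begin{lemma}\label{lemobs}
Let $n=2j$.
\begin{enumerate}
\item Consider the chart of $\M_j^{\pm,\fl}$ where $\CF_j$ is the graph of a map $T$ from the span of the $\eps_a$, $a\notin A_j$, to $R^{A_j}$. Then the Clifford product $T\eps_{\bar n}\cdots T\eps_{\overline{j+1}}$ annihilates one of the two half-spin modules of $R^{A_j}$.
\item Consider the chart of $\M_{\{0,n\}}^{+,\fl}$ where $\CF_0$ is the graph of an alternating matrix $X$ over $\pair{\eps_1,\dots,\eps_n}$, and $\CF_n$ is the graph of an alternating matrix $Y$ over $\pair{\eps_{\bar1},\dots,\eps_{\bar n}}$. Then $\sum_{a<b}X_{ab}Y_{ab}=-j\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both assertions can be checked on the generic fiber, which is irreducible. In (1), $T$ is a similitude there, so the factors form a basis of a Lagrangian. Their product annihilates one half-spin module, which depends only on the family of this Lagrangian.

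In (2) we have $Y=\pi X^{-1}$. Taking the trace of $X^{-1}X$ gives $2\sum_{a<b}X_{ab}(X^{-1})_{ab}=-n$. This holds in the torsion-free ring $\BZ[X,\operatorname{Pf}(X)^{-1}]$, where we may divide by $2$.
\end{proof}

Let $R=k[\xi,\eta,\zeta]/(\xi^2,\eta^2,\zeta^2)$, and let $b_1,\dots,b_n$ be the standard basis of $R^n$. Write $(u,v)$ for $\sum u_a\eps_a+\sum v_a\eps_{\bar a}$, so that $q(u,v)=u\cdot v$. Let $X,Y$ be alternating matrices with $YX=0$, and let $v_1,\dots,v_n$ be a basis of $R^n$. Then $\Phi(u,v)=(u+Yv,Xu+v)$ is an isometry. Put $N_i=\pair{b_1,\dots,b_i}$, $N_i'=\pair{v_1,\dots,v_i}$ and
\[
\CF_i=\Phi\big(\pair{b_{i+1},\dots,b_n}\oplus N_i'\big).
\]

\begin{lemma}\label{lempoints}
If $XN_i\subset N_i'$ and $YN_i'\subset N_i$ for all $i\in J$, then $(\CF_i)_{i\in J}\in\M_J^\naive(R)$.
\end{lemma}
\begin{proof}
On $\CF_i$ we have $q_{\le i}(\Phi(u,v))=Yv\cdot(Xu+v)=0$. Next, $\CF_i^\perp=\Phi((N_i')^\perp\oplus N_i)$. For $u\in(N_i')^\perp$ the first $i$ coordinates of $Xu$ vanish. So on $\CF_i^\perp$ we have $q_{>i}(\Phi(u,v))=(u+Yv)\cdot Xu=0$.

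For N2, write $u=u'+u''$ with $u'\in\pair{b_{i+1},\dots,b_j}$ and $u''\in\pair{b_{j+1},\dots,b_n}$. Then $\Phi(u,v)\in\CF_i$ is mapped to $\Phi(u'',v+Xu')\in\CF_j$.
\end{proof}

Write $b\wedge b'$ for the alternating matrix attached to two vectors, and set
\begin{align*}
Y_c&=\xi\, b_1\wedge b_c+\eta\, b_1\wedge b_{c+1}+\xi\eta\, b_c\wedge b_{c+1}\qquad(c=3,4),\\
u_0&=\xi b_2+\eta b_3+\zeta b_4+b_5,\\
X_0&=\xi\eta\, b_2\wedge b_3+\xi\zeta\, b_2\wedge b_4+\eta\zeta\, b_3\wedge b_4+u_0\wedge b_5,\\
Y_0&=\zeta\, b_2\wedge b_3+\eta\, b_2\wedge b_4+\xi\, b_3\wedge b_4.
\end{align*}
Then $Y_c(b_c+\xi b_1)=\xi b_1$ and $Y_c(b_{c+1}+\eta b_1)=\eta b_1$. The matrix $X_0$ sends $b_2,b_3,b_4,b_5$ to $\xi u_0,\eta u_0,\zeta u_0,u_0+b_5$, and $Y_0u_0=Y_0b_5=0$. So Lemma \ref{lempoints} applies to each row of the following table.
\[
\begin{array}{c|c|c|l|c|c|c}
&n&(X,Y)&v_1,\dots,v_n&J&\text{sign}&J_0\\\hline
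\mathrm A_4&4&(0,Y_3)&b_4+\eta b_1,\ b_3+\xi b_1,\ b_2,\ b_1&\{0,2,4\}&+&\{2\}\\
\mathrm A_5&5&(0,Y_4)&b_3,\ b_5+\eta b_1,\ b_4+\xi b_1,\ b_2,\ b_1&\{1,2,3,5\}&-&\{3\}\\
\mathrm A_6&6&(0,Y_4)&b_6+b_3,\ b_5+\eta b_1,\ b_4+\xi b_1,\ b_3,\ b_2,\ b_1&[0,6]&+&\{3\}\\
\mathrm B_5&5&(X_0,Y_0)&u_0,\ b_4,\ b_3,\ b_2,\ b_1&\{0,1,4,5\}&+&\{0,5\}\\
\mathrm B_6&6&(X_0,Y_0)&b_6,\ u_0,\ b_4,\ b_3,\ b_2,\ b_1&[0,6]&+&\{0,6\}
\end{array}
\]
In $\mathrm B_5$ we then replace the basis vector $\eps_{\bar1}$ of $\CF_5$ by $\eps_1$. This preserves N1 and N2, since $\CF_4$ does not involve the indices $1,\bar1$. The pair $(\CF_0,\CF_5)$ is now the inflation of a point of $\M^+_{\{0,4\}}$ for $n=4$, which we call $\mathrm B_4$.

\begin{prop}\label{propbad}
Each row defines an $R$-point of the spin model of level $J$ and the stated sign. Its image at level $J_0$ does not lie in the flat closure. The point $\mathrm B_4$ does not lie in the flat closure either.
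\end{prop}
\begin{proof}
For $i=0,n$, the sign is read off modulo the maximal ideal. For $0<i<n$ we apply Lemma \ref{lemspin}(2). Whenever $1\in J$, the projection of $\CF_1$ to $R^{A_1}$ is zero.

Put $w=\eps_1+\eps_{\bar1}$. In the rows A, the projection of $\CF_i$ lies in $\pair{w}$ for $i=2$ and in $\pair{w,\eps_{\bar3}}$ for $i=3$. For $i=4,5$ in $\mathrm A_6$, it is generated by the images of $\Phi(0,v_r)$ with $r\le i$, and those with $r=1$ and $r=4$ coincide.

In the rows B, the vector $X_0b_a$ with $a>i$ agrees with a multiple of $u_0$ in the first $i$ coordinates. So for $i\ge2$ the projection of $\CF_i$ is the image of $\Phi(0\oplus N_i')$. The vector $b_n$ is part of a basis of $N_i'$ and has image zero. Thus LM4 holds in all cases.

In $\mathrm A_4$, the Clifford product of Lemma \ref{lemobs}(1) is $\eta w\cdot\xi w=\xi\eta$. In $\mathrm A_6$ it is $\xi\eta\,\eps_{\bar3}$. Neither annihilates a half-spin module. In $\mathrm B_4$ and $\mathrm B_6$ we have $\sum_{a<b}X_{ab}Y_{ab}=3\xi\eta\zeta\ne0$, while $\pi=0$ in $R$. Finally, at level $J_0$ the points $\mathrm A_5$ and $\mathrm B_5$ are inflations of $\mathrm A_4$ and $\mathrm B_4$, so Lemma \ref{leminfl} applies.
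\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, necessity]
Each row shows that the models with $J_0\subset I\subset J$ are not flat, and its inflations give the same conclusion in higher rank. By \eqref{sym} and Proposition \ref{propsmall}, the points $\mathrm A_5$ and $\mathrm A_6$ give examples of both signs with $0\in J$. Suppose that $\M_I^\pm$ is flat.

Let $n\ge5$. If $j\in I\cap[3,n-3]$, we inflate $\mathrm A_6$ by $j-3$ planes at the beginning and $n-3-j$ planes at the end, and get a contradiction. So $I\subset[0,2]\cup[n-2,n]$. Inflating $\mathrm A_5$ at the beginning shows that $n-2\in I$ implies $n-1\in I$. By symmetry, $2\in I$ implies $1\in I$.

If $I$ meets only one of the two intervals, we are in case (a). Otherwise we may assume $0,n\in I$, by Proposition \ref{propsmall}. Inflating $\mathrm B_5$ in the middle excludes $I\subset\{0,1,n-1,n\}$. This covers both signs, by the choice of inflation if $n>5$ and by \eqref{sym} if $n=5$. So up to symmetry $\{1,2\}\subset I$, and then the sign is irrelevant. Now $\mathrm B_6$ excludes $n\ge6$, and we are in case (c).

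Let $n=4$. If $1\in I$ or $3\in I$, we are in case (b), so suppose $I\subset\{0,2,4\}$. For the sign $+$, the points $\mathrm A_4$ and $\mathrm B_4$ leave only $\{0\}$ and $\{4\}$. By \eqref{sym} the same holds for the sign $-$, unless $\{0,4\}\subset I$.
\end{proof}

\section{Spin structures}\label{secstr}
\subsection{The flat moduli problem}
Let $F$ be a finite extension of $\mathbb Q_p$, with $p$ arbitrary. Fix a sign and put $W=W_\pm$. Let $W^{(2)}\subset W\otimes W$ be the span of the squares of the Pl\"ucker lines of $\OGr^\pm$. Let $D_i\subset\wedge^n\Lambda_i\cap W$ be the smallest lattice such that
\[
\wedge^n\big(\CF\cap(\Lambda_i\otimes\CO_{F_1})\big)\subset D_i\otimes\CO_{F_1}
\]
for all finite extensions $F_1/F$ and all $\CF\in\OGr^\pm(F_1)$. Put $D_{ij}=(D_i\otimes D_j)\cap W^{(2)}$.

\begin{defn}\label{defstr}
A \emph{spin structure} on $(\CF_i)\in\M_I^\pm(R)$ is a family of linear maps $\sigma_i\colon\wedge^n\CF_i\to D_i\otimes R$, for $i\in I$, such that:
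\begin{itemize}
\item[S1.] $\sigma_i$ lifts the inclusion $\wedge^n\CF_i\subset\wedge^n\Lambda_i\otimes R$;
\item[S2.] $\sigma_i\otimes\sigma_j$ takes values in $D_{ij}\otimes R$ for all $i\le j$ in $I$.
\end{itemize}
\end{defn}

Let $\BM_I$ be the Pappas--Zhu model of $(\widetilde G,\mu)$ of level $I$. The group $\widetilde G$ is split with simply connected derived group. So by \cite[Theorem 1.1 and \S9]{PZ}, the scheme $\BM_I$ is flat, projective and normal, with geometric special fiber $\CA_I$.

The smooth group scheme over $\CO[u]$ used in \cite{PZ} acts on the lattices obtained from the $\Lambda_j$ by replacing $\pi$ by $u$. Indeed, the matrix coefficients are regular where $u\ne0$ and over $F[[u]]$, hence everywhere. By flatness, a point of $\BM_I$ moves each such lattice $\Lambda$ to a lattice between $(u-\pi)\Lambda$ and $\Lambda$. We obtain a morphism
\[
\nu\colon\BM_I\to\M_I^\pm .
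\]
It is an isomorphism on generic fibers, and on special fibers it is the bijection of \S\ref{subsecflag}. So it is a finite universal homeomorphism, and $\BM_I$ is the normalization of $\M_I^{\pm,\fl}$. We shall show that $\BM_I$ represents $\widetilde\M_I^\pm$.

Let $\CL_i=\nu^*(\wedge^n\CF_i)^{-1}$. On the special fiber it extends to $\Fl_i$ as a determinant line bundle. It is ample on every Schubert variety, since $\Fl_i$ maps injectively to the affine Grassmannian of $\mathrm{GL}(\lambda_i)$.

Let $i_1\le\dots\le i_s$ be a sequence with underlying set $J$, and embed $\Fl_J$ diagonally in $\prod_r\Fl_{i_r}$. Put $\CL=\boxtimes_r\CL_{i_r}$ and $\CB_J=\pr_{i_1}^{-1}(\CA_{i_1})\subset\Fl_J$. Let $Z_1\subset\prod_r\Fl_{i_r}$ be the locus $x_1\in\CA_{i_1}$. For $r\ge2$, let $Z_r$ be the locus $(x_{r-1},x_r)\in\Fl_{\{i_{r-1},i_r\}}$.

\begin{lemma}\label{lemsplit}
Let $Y\subset\Fl_J$ be a finite union of Schubert varieties. There are arbitrarily large projective subvarieties $C\subset\prod_r\Fl_{i_r}$ such that:
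\begin{enumerate}
\item $H^0(C,\CL)\to H^0(Y,\CL)$ is surjective, and $H^1(Y,\CL)=0$;
\item every section in $H^0(C,\CL)$ which vanishes on $\CB_J$ is a sum $\sum_rf_r$ of sections with $f_r$ vanishing on $(C\cap Z_r)_{\mathrm{red}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $C$ by bounding $x_1$, and the position of each $x_r$ relative to $x_{r-1}$, by large Schubert varieties. The preimage of $C$ in the $s$-th power of the full flag variety is a twisted product of Schubert varieties. It is normal, and it is resolved by the Bott--Samelson variety $\widetilde C$ of the concatenated word. So the structure sheaf of $\widetilde C$ pushes forward to that of $C$.

A Bott--Samelson variety is Frobenius split compatibly with the varieties of all subwords. For reduced words see \cite{Ma,Fa} and \cite[proof of Proposition 5.8]{Ca}. The general case follows, since any word is a subword of a reduced expression for a high power of a translation. Both $Y$ and the reduced schemes $C\cap Z_r$ are unions of images of varieties of subwords. Hence $C$ is split compatibly with them, and with their unions and intersections.

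As $\CL$ is ample, $H^1(C,\mathcal I_Z\otimes\CL)$ and $H^1(Z,\CL)$ vanish for every compatibly split $Z$ \cite[Theorem 1.2.8]{BK}. This gives (1). By Mayer--Vietoris it also gives (2), once we know that $\bigcap_rZ_r=\CB_J$ as sets.

For this, write $P_J$ for the parahoric subgroups of $\Spin(K)$. By induction on $r$ it suffices to show $P_{i_r}=P_{\{i_1,\dots,i_r\}}P_{\{i_r,i_{r+1}\}}$. The reductive quotient of $P_{i_r}$ is an almost direct product of $\Spin_{2i_r}$ and $\Spin_{2n-2i_r}$. The first subgroup surjects onto the second factor, and the second subgroup onto the first, so the equality holds.
\end{proof}

The case $s=1$ shows that sections of $\CL_i$ extend from a finite union of Schubert varieties to any larger one. If $Y_i=\pr_i(Y)$, then (1) with $C\supset\prod_rY_{i_r}$ shows that
\begin{equation}\label{surj}
\bigotimes_rH^0(Y_{i_r},\CL_{i_r})\to H^0(Y,\CL)\quad\text{is surjective.}
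\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
Since $\BM_i$ is normal, a section of $\CL_i$ on its generic fiber extends if and only if it is integral at all $\CO_{F_1}$-points. So $D_i$ is the dual of $H^0(\BM_i,\CL_i)$. By Lemma \ref{lemsplit}(1), this module and $H^0(\BM_{\{i,j\}},\CL_i\otimes\CL_j)$ commute with base change. By \eqref{surj}, the dual of the latter is saturated in $D_i\otimes D_j$, so it equals $D_{ij}$.

Let $\mathcal N$ be the projective scheme of families of lines $\ell_i\subset D_i\otimes R$ with $\ell_i\otimes\ell_j\subset D_{ij}\otimes R$. We have obtained maps $\BM_I\to\widetilde\M_I^\pm\to\mathcal N$, and the second is a monomorphism. It suffices to show that the composite is an isomorphism. As $\BM_I$ is flat and both schemes are proper, we may check this on geometric special fibers. There the composite is a closed immersion, by \eqref{surj}.

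Let $R$ be a local $k$-algebra, and let $\omega_i$ be generators of the lines of a point of $\mathcal N(R)$. In the notation of Lemma \ref{lemsplit}, take $C\supset\prod_r\CA_{i_r}$. The tensor $\omega=\otimes_r\omega_{i_r}$ is a linear form on $\bigotimes_rH^0(\CA_{i_r},\CL_{i_r})$, and hence on $H^0(C,\CL)$. We claim:
\begin{equation}\label{kill}
\omega\text{ annihilates every section which vanishes on }\CB_J.
\end{equation}
Write the section as $\sum_rf_r$ and restrict to $\prod_r\CA_{i_r}$. Then $f_1$ becomes zero. For $r\ge2$, the section $f_r$ vanishes where $(x_{r-1},x_r)\in\CA_{\{i_{r-1},i_r\}}$. So it is annihilated, because $\omega_{i_{r-1}}\otimes\omega_{i_r}\in D_{i_{r-1}i_r}\otimes R$. This proves \eqref{kill}.

First take $J=\{i\}$, so that $\CB_J=\CA_i$. A form of degree $s$ on $D_i\otimes k$ which vanishes on $\CA_i$ lifts to a tensor, and then to a section on $C$ which vanishes on $\CB_J$. By \eqref{kill}, the line $\ell_i$ is a point of $\CA_i(R)$.

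Now take $J=I$, and choose Schubert varieties $Y_i\supset\CA_i$ with $\CB_I\subset\prod_iY_i$. The ideal of $\CB_I$ is generated by sections of $\boxtimes_i\CL_i^{l}$ for large $l$. By \eqref{surj}, these lift to sections on $C$ for the sequence in which each $i$ occurs $l$ times. So \eqref{kill} gives $(\ell_i)\in\CB_I(R)\subset\Fl_I(R)$. By Lemma \ref{lemflag}(1), this point lies in $\CA_I(R)$.
\end{proof}

\subsection{The fibers of the forgetful map}
\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Let $R$ be an Artin local $k$-algebra with residue field $k$. Let $\mathcal Z(R)$ be the group of $z\in1+t^{-1}R[t^{-1}]$ with $z^2=1$. It is central in $L\Spin(R)$.

\emph{Step 1: the fiber through $x\in\CA_I(k)$ is $\{z\in\mathcal Z\mid zx\in\CA_I\}$.} We may assume that $x$ is a coordinate point. An $R$-point of the fiber is $gx$, where $g\in\Spin(R((t)))$ reduces to $1$ and stabilizes the lattice chain of $x$. Write $g=u^-hu^+$ in the big cell of $\Spin$. Gaussian elimination in $\mathrm{GL}(V)$ shows that each factor stabilizes the chain. So $u^\pm$ lie in the parahoric group of $x$. The polar part of the torus element $h$ acts trivially on $V$, so it is an element $z\in\mathcal Z(R)$. Thus $gx=zx$, and $z$ is unique.

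For fixed $z$, the set of $x$ with $zx\in\CA_I(R)$ is closed and $B$-stable. If it is non-empty, it contains $\tau$. So every fiber embeds in the fiber through $\tau$.

\emph{Step 2: if $z\tau\in\CA_I(R)$, then $z$ has degree $N\le e$ in $t^{-1}$.} For $d=0$ this follows from Lemma \ref{lemflag}(2), so let $d>0$. View $\mu$ as a vector in $\{\pm\frac12\}^n$. Let $S$ be the half-spin representation in which $-\mu$ is not a weight. We extend it to $\widetilde G$ by letting $\mathbb G_m$ act on the $\chi$-weight space with weight $\pair{\chi,\mu}+\frac{n-2}4$. This number is a non-negative integer.

For $y\in\BR^n$, let $\beta_y$ be the norm on $S\otimes K$ with value $\pair{\chi,y}$ on the weight vector of weight $\chi$. Let $a_i=(\frac12,\dots,\frac12,0,\dots,0)$ have $i$ non-zero entries, with $i\in I$, and let $\Sigma$ be a ball of $\beta_{a_i}$. The condition $g\Sigma\subset\Sigma$ is closed and $B$-stable on $\Fl_I$. It holds at all Weyl conjugates of $t^\mu$, hence on the reduced scheme $\CA_I$.

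So $z\tau\Sigma\subset\Sigma\otimes_k R$, which gives $t^{-N}\tau\Sigma\subset\Sigma$. As this holds for all balls, $\tau\beta_{a_i}+N\le\beta_{a_i}$. By \eqref{tau} we have $\tau\beta_{a_i}=\beta_{a_{n-i}}-\frac{n-2}4$. Therefore
\[
N\le\frac{n-2}4+\min_\chi\pair{\chi,a_i-a_{n-i}}=\frac{n-2-|n-2i|}4=\frac{\min(i,n-i)-1}2 .
\]

\emph{Step 3: the fiber through $\tau$ is a closed subscheme of $\Spec\Gamma_e$.} The substitutions $t^{-1}\mapsto t^{-1}+c$ define an action of $\mathbb G_a$ on $\Fl_I$. They act trivially on each $\lambda_j/t\lambda_j$. So they fix the $k$-points of $\CA_I$, and hence act trivially on this reduced scheme.

Write $z=z(T)$ with $T=t^{-1}$. If $z\tau\in\CA_I(R)$, then $z(T+c)/z(T)$ fixes $\tau$, so it is constant in $T$. Thus $z(T+c)=z(T)z(c)$. Together with Step 2, this says that the coefficients of $z$ satisfy the relations of $\Gamma_e$.

\emph{Step 4: equality.} We may assume $e\ge1$. Consider the worst point of the model of rank $2d$ and level $\{d\}$. Let $x\in\CA_I(k)$ correspond to its inflation by $n-2d$ planes in the middle. Put
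\[
U=\pair{e_a,te_{\bar a}\mid a\le d}_k,\qquad U'=\pair{e_a,e_{\bar a}\mid n-d<a\le n}_k,
\]
with the split forms $q/t$ and $q$. Let $u_1,\dots,u_{2e}\in U$ and $u_1',\dots,u_{2e}'\in U'$ span totally isotropic subspaces. Then
\[
g=\prod_r(1+t^{-1}u_ru_r')\in\Spin(K)
\]
moves $x$ to the inflation of the graph of $\sum_r u_r\otimes u_r'$. This graph satisfies N1. Since $2e<d$, it satisfies LM4 by Lemma \ref{lemspin}(2). So $gx\in\CA_I(k)$.

Choose $e$ mutually orthogonal split four-dimensional subspaces in each of $U$ and $U'$. Let $(u_{2r-1},u_{2r})$ and $(u'_{2r-1},u'_{2r})$ range over the totally isotropic pairs in the $r$-th of them. The scheme of such pairs in $k^4$ is cut out by three equations in $\mathbb A^8$, has dimension $5$, and is generically smooth. So it is reduced, and $gx\in\CA_I(R)$ holds for pairs over any $k$-algebra $R$.

In the $r$-th subspaces choose $w_r$ and $w_r'$ with $q(w_r)=t$ and $q(w_r')=1$. Take the pairs $(\xi_rw_r,\eta_rw_r)$ and $(\xi_r'w_r',\eta_r'w_r')$, where the coefficients are independent variables of square zero. Then
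\[
g=\prod_{r=1}^e\big(1+\theta_rt^{-1}w_rw_r'+\zeta_rt^{-1}\big),\qquad \theta_r=\xi_r\xi_r'+\eta_r\eta_r',\quad\zeta_r=\xi_r\xi_r'\eta_r\eta_r'.
\]
This element is defined over the subring $\bigotimes_rk[\theta_r,\zeta_r]/(\theta_r,\zeta_r)^2$, so the closed condition $gx\in\CA_I$ holds over that subring. There we may set $\theta_r=0$.

We find that $z=\prod_r(1+\zeta_rt^{-1})$ is a point of the fiber through $x$, and hence of the fiber through $\tau$, with values in $k[\zeta_1,\dots,\zeta_e]/(\zeta_1^2,\dots,\zeta_e^2)$. The resulting homomorphism from $\Gamma_e$ sends $\gamma_j$ to the $j$-th elementary symmetric function of the $\zeta_r$. It is injective, so the fiber through $\tau$ is all of $\Spec\Gamma_e$.
\end{proof}

\end{document}
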